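\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{{\large A SHORT PROOF OF THE SPECTRAL REPRESENTATION\\ FOR A PROCESSOR SHARING QUEUE WITH BALKING}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the $M/M/1$ processor sharing queue in which a customer who sees $n$ others joins with probability $1/(n+1)$. Zhen, van Leeuwaarden and Knessl expressed the conditional sojourn time density as a series of exponentials with Laguerre polynomial coefficients. We give a short elementary proof of their theorem. For $n=0$, one integration yields the Laplace transform of the density, and Euler's series for the tree function expands it in partial fractions. The general case follows by induction on $n$. The proof does not use orthogonality, normalization or completeness of the eigenfunctions, and it involves no asymptotic estimates. We also obtain the Laplace transform for every $n$ as a single elementary integral.
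\end{abstract}

\section{Introduction}

In a queue with balking, an arriving customer inspects the system and may decide not to join it. Such models go back to Haight \cite{HA}, and a standard choice for the probability of joining, when $n$ customers are seen, is $b_n=1/(n+1)$. Under processor sharing (PS) the server is divided equally among those present, so that a customer's sojourn time depends on the decisions of later arrivals.

For the $M/M/1$-PS queue without balking, the sojourn time was studied by Coffman, Muntz and Trotter \cite{COF}, and by spectral methods by Guillemin and Boyer \cite{GU}. Zhen, van Leeuwaarden and Knessl \cite{ZLK} treated the case $b_n=1/(n+1)$. Their main exact result \cite[Theorem 2.1]{ZLK} expands the conditional sojourn time density $p_n(t)$ over two sequences of eigenvalues, with explicit coefficients.

Here we derive this expansion without spectral theory. The paper contains:
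\begin{itemize}
\item[(i)] A self-contained proof of the spectral representation, including its convergence, for all values of the parameters. The entire proof is in section 3.
\item[(ii)] A single integral for the Laplace transform of $p_n(t)$.
\item[(iii)] Short derivations of the other exact formulas for the sojourn time in \cite{ZLK}.
\end{itemize}
Items (ii) and (iii) are treated in section 4 and are not needed for (i).

\subsection{Relation to earlier derivations}

The argument in \cite{ZLK} finds the eigenfunctions, proves that they are orthogonal, and expands the initial condition in terms of them. Most of the work goes into their norms. These are obtained from a Christoffel--Darboux identity, the large $n$ asymptotics of solutions on and off the spectrum, and a double limit at a pole of the Gamma function. Completeness of the eigenfunctions is used there without proof, and requires a further argument.

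Another route passes through the discouraged arrivals queue of Natvig \cite{NA}. The functions $\rho^np_n(t)/n!$ satisfy the backward equations of a process with birth rate $1$ and death rate $\rho/(n+1)$, which is dual to that queue. The spectral measure of that queue was found by van Doorn \cite{VD}, and a more general family was analyzed by Chihara and Ismail \cite{CI}. This route requires the representation theorem of Karlin and McGregor \cite{KM}, the determination of the measure, and then a summation against the initial condition.

Our proof needs neither the norms nor the spectral measure, because the required coefficients can be read off from the transform of the one function $p_0(t)$. The individual tools are known. The exponential generating function of the eigenfunctions, and its identification with Laguerre polynomials, come from \cite{ZLK}. Fixing a generating function by its regularity at a singular point is a standard device in queueing theory, and recovering all states from the state $0$ by the recurrence underlies \cite{KM}. The closest precedent for our use of Euler's series is Carlitz \cite{CA}, who used a series of this kind to prove the orthogonality of the Tricomi--Carlitz polynomials (see also \cite[section 6]{MY}). The series appears in \cite{ZLK} too, in the heavy traffic analysis.

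\section{Problem statement and summary of results}

We adopt the model and notation of \cite{ZLK}. The service rate is $1$ and the arrival rate is $\rho>0$. While a tagged customer shares the server with $n$ others, a new customer joins at rate $\rho/(n+1)$, one of the others leaves at rate $n/(n+1)$, and the tagged customer leaves at rate $1/(n+1)$. Let $p_n(t)$ be the density of the tagged customer's sojourn time when $n$ others are present initially.

The generator $A$ of this killed Markov chain is bounded, and the vector of densities is $e^{tA}(-A\mathbf{1})$. Hence each $p_n$ is smooth, $0\le p_n(t)\le 1$, and
\begin{equation}\label{ode}
(n+1)\,p_n'(t)=n\,p_{n-1}(t)-(n+1+\rho)\,p_n(t)+\rho\,p_{n+1}(t),\qquad p_n(0)=\frac1{n+1}.
\end{equation}
Here and below, the term with index $n-1$ is absent if $n=0$. We write $L_n^{(\alpha)}$ for the generalized Laguerre polynomial,
\begin{equation}\label{lag}
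L_n^{(\alpha)}(X)=\sum_{k=0}^n\binom{n+\alpha}{n-k}\frac{(-X)^k}{k!}.
\end{equation}

The main result is Theorem 2.1 of \cite{ZLK}, with the mode of convergence made explicit.

\begin{theorem}\label{th1}
For all $\rho>0$, $n\ge0$ and $t\ge0$,
\begin{equation}\label{main}
p_n(t)=\sum_{m=1}^\infty C_m(\nu_m)\,\phi_m(n,\nu_m)\,e^{\nu_mt}
+\sum_{m=1}^\infty C_m(\widetilde\nu_m)\,\phi_m(n,\widetilde\nu_m)\,e^{\widetilde\nu_mt},
\end{equation}
where
\begin{equation}\label{nu}
\nu_m=-1+\frac{-\rho+\sqrt{\rho^2+4m\rho}}{2m},\qquad
\widetilde\nu_m=-1+\frac{-\rho-\sqrt{\rho^2+4m\rho}}{2m},
\end{equation}
\begin{equation}\label{C}
C_m(\nu)=\frac{m^{m-1}}{m!}\,\frac{\nu}{\nu-1}\,e^{-m},
\end{equation}
and
\begin{equation}\label{phi}
\phi_m(n,\nu)=n!\,\Big(\frac{\nu+1}{-\rho}\Big)^nL_n^{(m-1-n)}\Big(\frac{\rho}{(\nu+1)^2}\Big).
\end{equation}
For each $n$, both series converge absolutely and uniformly on $t\ge0$.
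\end{theorem}

To describe the Laplace transform $\widehat p_n(\theta)=\int_0^\infty e^{-\theta t}p_n(t)\,dt$, we put
\begin{equation}\label{ry}
r=r(\theta)=\frac{\rho\,\theta}{(1+\theta)^2},\qquad y=y(u)=u\,e^{1-u}.
\end{equation}

\begin{theorem}\label{th2}
For $\theta>0$ and $n\ge0$,
\begin{equation}\label{single}
\widehat p_n(\theta)=\frac1{(1+\theta)^{n+1}}\int_0^1(1+\theta s)^n\,\big(s\,e^{1-s}\big)^r\,ds.
\end{equation}
The transform is also given by
\begin{equation}\label{green}
\widehat p_n(\theta)=M\,G_n\sum_{l=0}^n\frac{\rho^l}{l!}\,H_l+M\,H_n\sum_{l=n+1}^\infty\frac{\rho^l}{l!}\,G_l,
\end{equation}
where, with $x=1+\theta$ and $g(z)=|z-1/x|^r\,e^{-\rho z/x}$,
$$
M=\frac{\rho^{r+1}e^{r/\theta}}{x\,\Gamma(r+1)},\qquad
G_n=\int_0^{1/x}z^ng(z)\,dz,\qquad H_n=\int_{1/x}^\infty z^ng(z)\,dz.
$$
\end{theorem}

Formula (\ref{green}) is the one in \cite[Theorem 2.2]{ZLK}, while (\ref{single}) does not appear in that paper. Finally, the unconditional density is defined in \cite{ZLK} as the Poisson mixture $p_{PS}(t)=\sum_{n\ge0}e^{-\rho}\rho^np_n(t)/n!$, and we recover \cite[Theorem 2.6]{ZLK}.

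\begin{theorem}\label{th3}
The density $p_{PS}(t)$ is given by the right side of {\rm(\ref{main})}, with $\phi_m(n,\nu)$ replaced by
$$\Phi_m(\nu)=e^{-\rho}\,(-\nu)^{m-1}\,e^{\rho/(\nu+1)}.$$
\end{theorem}

\section{Derivation of the spectral representation}

We shall use Euler's series for the tree function (see \cite{LW}), in the form
\begin{equation}\label{euler}
u=\sum_{m=1}^\infty w_m\,y(u)^m\quad(0\le u\le1),\qquad w_m=\frac{m^{m-1}}{m!}\,e^{-m}.
\end{equation}
In particular $\sum_m w_m=1$. For completeness we recall the usual proof. Near $u=0$, the coefficient of $u^k$ in the sum is $\frac1{k!}\sum_{m=1}^k(-1)^{k-m}\binom km m^{k-1}$. This is $1$ for $k=1$, and it vanishes for $k\ge2$ as a $k$th difference of a polynomial of degree $k-1$. Since $w_m\le1$ and $y$ increases from $0$ to $1$ on $[0,1]$, the identity extends to $u<1$ by analyticity and to $u=1$ by monotone convergence.

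\paragraph{The generating function.}
For real $\theta\ne-1$ and a sequence $f=(f_n)$, let
$$(\D_\theta f)_n=\big[(n+1)(1+\theta)+\rho\big]f_n-n\,f_{n-1}-\rho\,f_{n+1}.$$
Suppose that $F(z)=\sum_nf_nz^n/n!$ is entire, and change variables by
\begin{equation}\label{sub}
z=\frac{\rho\,(1-u)}{1+\theta},\qquad F(z)=e^z\,Q(u).
\end{equation}
Since $y'/y=(1-u)/u$, we have for $u>0$
\begin{align}
\sum_{n=0}^\infty(\D_\theta f)_n\frac{z^n}{n!}
&=\big[(1+\theta)z-\rho\big]F'(z)+(1+\theta+\rho-z)\,F(z)\nonumber\\
&=(1+\theta)\,e^z\,\big[u\,Q'+Q+r\,(1-u)\,Q\big]\nonumber\\
&=(1+\theta)\,e^z\,y^{-r}\,\frac{d}{du}\big[u\,y^r\,Q\big].\label{key}
\end{align}
We apply this identity first to $\widehat p_n$ and then to $\phi_m$.

\paragraph{The case $n=0$.}
Let $\theta>0$ and $f_n=\widehat p_n(\theta)$. Then $0\le f_n\le1$, so $F$ is entire. Transforming (\ref{ode}) gives $(\D_\theta f)_n=1$. The left side of (\ref{key}) is therefore $e^z$, and
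\begin{equation}\label{exact}
\frac{d}{du}\big[u\,y^r\,Q\big]=\frac{y^r}{1+\theta}.
\end{equation}
The bracket vanishes at $u=0$ and equals $F(0)=\widehat p_0(\theta)$ at $u=1$. We integrate over $(0,1)$ and substitute $du=\sum_m m\,w_m\,y^{m-1}dy$ from (\ref{euler}). All terms are positive, so
\begin{align}
\widehat p_0(\theta)=\frac1{1+\theta}\int_0^1y^r\,du
&=\frac1{1+\theta}\sum_{m=1}^\infty\frac{m\,w_m}{m+r}\nonumber\\
&=\sum_{m=1}^\infty w_m\,\frac{1+\theta}{\theta^2+(2+\rho/m)\,\theta+1}.\label{p0hat}
\end{align}

The zeros of the $m$th denominator are the distinct real numbers $\nu_m$ and $\widetilde\nu_m$ in (\ref{nu}). Their product is $1$ and their sum is $-2-\rho/m$, so they lie in $(-2-\rho,0)$ and differ from $-1$. At either zero $\nu$, the residue of the $m$th term is
$$w_m\,\frac{1+\nu}{\nu-\nu^{-1}}=w_m\,\frac{\nu}{\nu-1}=C_m(\nu).$$
Write $\sum_{m,\nu}$ for the sum over $m\ge1$ and $\nu\in\{\nu_m,\widetilde\nu_m\}$. Then (\ref{p0hat}) reads $\widehat p_0(\theta)=\sum_{m,\nu}C_m(\nu)/(\theta-\nu)$, and the coefficients are summable because $0<C_m(\nu)<w_m$. A bounded continuous function on $[0,\infty)$ is determined by its Laplace transform on $\theta>0$. Hence
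\begin{equation}\label{p0}
p_0(t)=\sum_{m,\nu}C_m(\nu)\,e^{\nu t},\qquad t\ge0.
\end{equation}
As $\phi_m(0,\nu)=1$, this is (\ref{main}) for $n=0$.

\paragraph{The general case.}
Now take $\theta=\nu\in\{\nu_m,\widetilde\nu_m\}$, so that $r=-m$, and let $f_n=\phi_m(n,\nu)$. By (\ref{lag}), $L_n^{(m-1-n)}(X)$ is the coefficient of $\xi^n$ in $(1+\xi)^{m-1}e^{-X\xi}$. Thus
\begin{equation}\label{egf}
F(z)=\Big(1-\frac{1+\nu}{\rho}\,z\Big)^{m-1}e^{z/(1+\nu)}=e^z\,u^{m-1}e^{m(1-u)},
\end{equation}
where the last step uses $z/(1+\nu)-z=-r\,(1-u)$. So $u\,y^r\,Q=1$, and (\ref{key}) gives $\D_\nu f=0$, that is,
\begin{equation}\label{rec}
\rho\,\phi_m(n+1,\nu)=\big[(n+1)\,\nu+n+1+\rho\big]\,\phi_m(n,\nu)-n\,\phi_m(n-1,\nu).
\end{equation}

Since $\phi_m(0,\nu)=1$ and $|\nu|<2+\rho$, this recurrence shows that for each $n$ the numbers $\phi_m(n,\nu)$ are bounded uniformly in $(m,\nu)$. Consequently the series
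$$q_n(t)=\sum_{m,\nu}C_m(\nu)\,\phi_m(n,\nu)\,e^{\nu t}$$
and its termwise derivative converge absolutely and uniformly on $t\ge0$. From (\ref{rec}) we get
$$\rho\,q_{n+1}=(n+1)\,q_n'+(n+1+\rho)\,q_n-n\,q_{n-1},\qquad n\ge0.$$
By (\ref{ode}) the $p_n$ satisfy the same relation, and $p_0=q_0$ by (\ref{p0}). Induction gives $p_n=q_n$ for every $n$, which proves Theorem \ref{th1}.\qed

\section{Derivations of the other exact representations}

We begin with Theorem \ref{th2}, and let $\theta>0$ and $x=1+\theta$. Integrating (\ref{exact}) over $(0,u)$ and rescaling the interval gives
$$Q(u)=\frac1x\int_0^1\Big(\frac{y(su)}{y(u)}\Big)^rds=\frac1x\int_0^1s^r\,e^{ru(1-s)}\,ds,\qquad u>0.$$
By (\ref{sub}) we have $ru=r-\theta z/x$, so that for $z<\rho/x$
$$\sum_{n=0}^\infty\widehat p_n(\theta)\,\frac{z^n}{n!}=\frac1x\int_0^1y(s)^r\,e^{z(1+\theta s)/x}\,ds.$$
Comparing coefficients of $z^n$ proves (\ref{single}).

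For (\ref{green}) we integrate the identity
$$\frac{d}{dz}\big[z^n(xz-1)\,g(z)\big]=\Big\{\big[(n+1)x+\rho\big]z^n-n\,z^{n-1}-\rho\,z^{n+1}\Big\}\,g(z)$$
on each side of $z=1/x$. This yields $(\D_\theta H)_n=0$ for $n\ge0$, $(\D_\theta G)_n=0$ for $n\ge1$, and $(\D_\theta G)_0=x^{-r}$. For any two sequences $f$ and $h$, telescoping shows that
$$
W_n(f,h):=\frac{\rho^{n+1}}{n!}\,(f_nh_{n+1}-f_{n+1}h_n)
=\sum_{l=0}^n\frac{\rho^l}{l!}\,\big[h_l\,(\D_\theta f)_l-f_l\,(\D_\theta h)_l\big].
$$
Here $H_0=e^{-r/\theta}\,\Gamma(r+1)\,(x/\rho)^{r+1}$. Also $W_n(\widehat p,G)\to0$ as $n\to\infty$, because $\widehat p_n$ and $G_n$ are bounded. Therefore $W_n(G,H)=x^{-r}H_0=1/M$ and
$$W_n(\widehat p,H)=\sum_{l=0}^n\frac{\rho^l}{l!}\,H_l,\qquad
W_n(\widehat p,G)=-\sum_{l=n+1}^\infty\frac{\rho^l}{l!}\,G_l.$$
Substituting these in the algebraic identity
$$\widehat p_n\,W_n(G,H)=G_n\,W_n(\widehat p,H)-H_n\,W_n(\widehat p,G)$$
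gives (\ref{green}), and Theorem \ref{th2} is proved.

The moments follow by differentiating the right side of (\ref{single}), which is analytic near $\theta=0$. With $\ell=\log y(s)$ and $a=1+n(1-s)-\rho\,\ell$, we find
\begin{align*}
\int_0^\infty t\,p_n(t)\,dt&=\int_0^1a\,ds=\frac{n+\rho}2+1,\\
\int_0^\infty t^2\,p_n(t)\,dt&=\int_0^1\big[a^2+1+n(1-s^2)-4\rho\,\ell\big]\,ds\\
&=\frac{n^2}3+\Big(\frac53+\frac56\,\rho\Big)n+\frac56\,\rho^2+3\rho+2.
\end{align*}
In the arXiv version of \cite[Theorem 2.2]{ZLK}, the constant $5/3$ is misprinted as $2$.

For Theorem \ref{th3} we must justify an interchange of summations. Put $v=(1+\nu)z/\rho$, so that (\ref{egf}) becomes $F(z)=e^{z+v}\,[(1-v)e^v]^{m-1}$. For complex $v$ we have $|1-v|^2\le\exp(-2\Re v+|v|^2)$, and hence
$$|F(z)|\le\exp\big(|z|+|v|+m|v|^2/2\big).$$
On the circle $|z|=2\rho$ we have $m|v|^2=4\rho|\nu|\le4\rho(2+\rho)$, so $|F|\le K$ there, with $K$ depending only on $\rho$. Cauchy's estimate gives $\rho^n|\phi_m(n,\nu)|/n!\le K\,2^{-n}$. We may thus multiply (\ref{main}) by $e^{-\rho}\rho^n/n!$ and sum over $n$ first. The inner sum is $e^{-\rho}F(\rho)=\Phi_m(\nu)$, which proves Theorem \ref{th3}.

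\section{Discussion}

The spectral representation has been reduced to the integral $\int_0^1(ue^{1-u})^r\,du$, and this accounts for each part of the formula. The index $m$ labels the terms of Euler's series, and the factor $m^{m-1}e^{-m}/m!$ is the $m$th coefficient of that series. There are two sequences of eigenvalues because the equation $r(\theta)=-m$ is quadratic. The factor $\nu/(\nu-1)$ is a partial fraction coefficient, and the Laguerre polynomials enter only in passing from $n=0$ to general $n$.

We have not revisited the asymptotic expansions in \cite{ZLK}. The tail for fixed $n$ and $\rho$ does follow at once, since (\ref{main}) converges absolutely and every exponent other than $\nu_1$ is at most $\nu_2<\nu_1$:
$$p_n(t)=C_1(\nu_1)\,(1+\nu_1)^{-n}\,e^{\nu_1t}+O(e^{\nu_2t}),\qquad t\to\infty.$$

The reduction to $p_0(t)$ is available for any positive joining probabilities $b_n$. The choice $b_n=1/(n+1)$ matters in (\ref{key}), where the integrating factor depends on $\theta$ and $\rho$ only through the exponent $r$. This is why the single series (\ref{euler}) serves for all values of the parameters.

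\end{document}
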